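\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title[The bordered sutured pairing theorem]{A short proof of the pairing theorem for bordered sutured Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Grdn}{\underline{\Gr}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Zmid}{\mathbf{Z}}
\newcommand{\amid}{\mathbf{a}}
\newcommand{\x}{\mathbf{x}}
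\newcommand{\y}{\mathbf{y}}
\newcommand{\del}{\partial}
\newcommand{\Ainf}{\mathcal{A}_\infty}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSDM}{\widehat{\mathit{BSD}}_M}
\newcommand{\BSDA}{\widehat{\mathit{BSDA}}}
\newcommand{\BSDAM}{\BSDA_M}
\newcommand{\SFC}{\mathit{SFC}}
\newcommand{\dtens}{\mathbin{\widetilde{\otimes}}}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\begin{abstract}
We give a short proof of Zarev's pairing theorem for bordered sutured Floer homology, for bimodules and with gradings. The main step is a direct construction of nice Heegaard diagrams. All bad regions are removed at once, each by a single stabilization. This replaces the Sarkar--Wang induction, and the resulting diagrams are visibly admissible.

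As an application we recover the invariant of the identity cobordism, and hence Zarev's functor from decorated sutured cobordisms to $\Ainf$--bimodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two methods are commonly used to prove pairing theorems in bordered Floer homology. Both are due to Lipshitz, Ozsv\'ath and Thurston \cite{LOT1}.

One is time dilation. It applies to arbitrary admissible Heegaard diagrams, and needs compactness and gluing arguments beyond those that define the invariants.

The other, shorter method is to compute in nice diagrams, where holomorphic curves can be counted by hand. Zarev \cite{Zar1} uses it for bordered sutured manifolds, and it appears again in later work such as \cite{PV,LO}. Here the difficulty lies in showing that nice diagrams exist. This is done by adapting the algorithm of Sarkar and Wang \cite{SW}, as in \cite{Juh} and \cite[Chapter 8]{LOT1}. One ranks the regions by distance and badness, pushes a finger out of an extremal region, and examines the ways in which the finger can end. Some cases call for a handleslide, and others for a different finger. A lexicographic complexity shows that the process stops.

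In this paper we keep the second method, but replace the algorithm by the explicit construction in Fig.~\ref{fig:star}. The remaining steps of the proof are then short enough to give in full.

\subsection{Pairing and functoriality}

A bordered sutured manifold $(Y,\Gamma,-\Z_1\cup\Z_2)$ is a decorated sutured cobordism from the arc diagram $\Z_1$ to the arc diagram $\Z_2$. Its invariant $\BSDAM(Y)$ is an $\Ainf$--bimodule over $\A(\Z_1)$ and $\A(\Z_2)$, which splits according to relative $\spinc$--structures. We omit the sutures from the notation. The following is the main theorem of \cite{Zar1}, in its $\spinc$--refined form.

\begin{THM}\label{thm:pairing}
Let $Y_1$ and $Y_2$ be decorated sutured cobordisms from $\Z_1$ to $\Z_2$ and from $\Z_2$ to $\Z_3$, with relative $\spinc$--structures $\s_1$ and $\s_2$. There is a graded homotopy equivalence
\[
\BSDAM(Y_1,\s_1)\dtens_{\A(\Z_2)}\BSDAM(Y_2,\s_2)\simeq
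\bigoplus_{\s|_{Y_i}=\s_i}\BSDAM(Y_1\cup Y_2,\s).
\]
In particular, if $\Z_1$ and $\Z_3$ are empty, then
$\BSA(Y_1)\dtens\BSDM(Y_2)\simeq\SFC(Y_1\cup Y_2)$.
\end{THM}

Here \emph{graded} means that the grading sets of the summands on the right are identified, equivariantly, with distinct orbits in the grading set on the left, and that the equivalence preserves degrees.

We also deduce the companion statement from \cite{Zar1}.

\begin{THM}\label{thm:identity}
The invariant of the identity cobordism of $\Z$ is graded homotopy equivalent to the bimodule $\A(\Z)$.
\end{THM}

\begin{COR}
The assignments $\Z\mapsto\A(\Z)$ and $Y\mapsto\BSDAM(Y)$ define a functor from the decorated sutured category to the category of differential graded algebras and graded homotopy classes of $\Ainf$--bimodules.
\end{COR}

\subsection{The method and earlier work}

Suppose that every side of every curve in a diagram touches a boundary region. We can then travel from a bad region to a boundary region alongside a curve. Such a path does no harm, since it only shaves rectangles off the regions it crosses. We join each bad region to a boundary region by a tube, and stretch the meridian of the tube along these paths into a star. The middle of the bad region becomes part of a boundary region, and the rest falls into rectangles. Different bad regions do not interfere with one another.

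The closest earlier construction is that of Hales, Karabash and Lock \cite[Section 4.1]{HKL}. They also tube regions to the basepoint region, in order to lower distances before running the Sarkar--Wang algorithm. Ozsv\'ath, Stipsicz and Szab\'o \cite{OSS} treat bad regions in closed manifolds by adding curves and further basepoints. As far as we know, the star, which disposes of the region outright and adds no basepoint, is new. Among our preparatory moves, the removal of non-disc regions comes from \cite{SW}, and the use of $\beta$ curves parallel to the bordered boundary from \cite{LOT1}.

The index argument in section~\ref{sec:curves} follows \cite{SW} and \cite[Chapter 8]{LOT1}. Three other parts of the usual proof become shorter or disappear. Admissibility is immediate from the condition on sides. We never need to show that polygons are embedded in the Heegaard surface. Gradings are compared by cutting domains in two, without the double coset calculation of \cite{Zar1}.

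The proof of theorem~\ref{thm:identity} sketched in \cite{Zar1} follows \cite{LOT2}. It shows that the bimodule is idempotent and invertible, and gets invertibility from the homology and Massey products of $\A(\Z)$. For bordered manifolds, \cite{LOT3} avoids that computation by means of the diagram of Auroux \cite{Aur} and Zarev \cite{Zar2}. Our proof is a variant of these ideas which needs no $\beta$ arcs.

We take as given the construction and invariance of $\BSDAM$, which the statements presuppose, together with the standard facts in section~\ref{sec:quoted}. We use no earlier result on the existence of nice diagrams, and no earlier pairing theorem.

\subsection*{Organization}

Section~\ref{sec:background} recalls the definitions. We construct nice diagrams in section~\ref{sec:nice}, count curves in section~\ref{sec:curves}, and prove theorem~\ref{thm:pairing} in section~\ref{sec:pairing}. Theorem~\ref{thm:identity} is proved in section~\ref{sec:identity}.

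\section{Bordered sutured invariants}\label{sec:background}

We work over $\ZZ/2$, with the definitions of \cite{Zar1}.

\subsection{The algebra}

An arc diagram $\Z$ consists of oriented segments $\Zmid$ and a finite set $\amid\subset\Zmid$ matched in pairs, such that surgery on the pairs creates no circle. A \emph{chord} is a positively oriented interval in $\Zmid$ with ends in $\amid$.

The algebra $\A(\Z)$ has a basis of strand diagrams $a(\brho,s)$. The moving strands form a set $\brho$ of chords whose initial points lie in distinct pairs, as do their final points. The horizontal strands form a set $s$ of pairs containing none of these points, and each is summed over its two positions. The product is concatenation, and vanishes if the ends do not match or two strands cross twice. The differential is the sum of those resolutions of a crossing which lower the number of crossings by exactly one.

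Write $I(s)=a(\varnothing,s)$ and $a(\brho)=\sum_s a(\brho,s)$. Unmarked tensor products are over the ring spanned by the idempotents $I(s)$. For $\brho=\{[u_i,v_i]\}$, with $\inv(\brho)$ crossings, set
\begin{equation}\label{eq:iota}
\iota(\brho)=\inv(\brho)-\sum_{i,j}\nu_j(u_i),\qquad
\nu_j(w)=\tfrac12\bigl(\sgn(w-u_j)-\sgn(w-v_j)\bigr),
\end{equation}
where $\nu_j$ is zero off the segment containing $[u_j,v_j]$. A single chord has $\iota=-1/2$.

\subsection{Heegaard diagrams}

A cobordism from $\Z_L$ to $\Z_R$ is presented by a diagram $\HH=(\Sigma,\balpha,\bbeta)$ with $\Zmid=-\Zmid_L\cup\Zmid_R\subset\del\Sigma$. Here $\bbeta$ consists of $g$ circles, and $\balpha$ of circles and of one arc joining each matched pair. The manifold is built from a thickening of $\Sigma$ by attaching a 2--handle along each circle and half of a 2--handle along each arc. It is unchanged by isotopies, handleslides over circles, and stabilizations. Diagrams are required to satisfy \emph{homological linear independence}:
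\begin{equation}\label{eq:hli}
\text{each component of $\Sigma\setminus\balpha$, and of $\Sigma\setminus\bbeta$, meets $\del\Sigma\setminus\Zmid$.}
\end{equation}

A component of $\Sigma\setminus(\balpha\cup\bbeta)$ is a \emph{boundary region} if it meets $\del\Sigma\setminus\Zmid$, and an \emph{inner region} otherwise. We regard regions as abstract surfaces with corners. By \eqref{eq:hli}, each inner region has both an $\alpha$ edge and a $\beta$ edge. The diagram is \emph{nice} if every inner region is a disc with two or four corners.

A \emph{generator} is a subset of $\balpha\cap\bbeta$ with one point on each circle and at most one on each arc. The set of domains from $\x$ to $\y$ is $\pi_2(\x,\y)$. Domains are combinations of inner regions, and those in $\pi_2(\x,\x)$ are \emph{periodic}. The diagram is \emph{admissible} if every nonzero periodic domain has multiplicities of both signs. It is \emph{provincially admissible} if this holds for the periodic domains that miss $\Zmid$. For $B\in\pi_2(\x,\y)$ put
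\[
\mu(B)=e(B)+n_{\x}(B)+n_{\y}(B).
\]
Here $e$ is the Euler measure, and $n_{\x}$ is the sum of the average multiplicities at the points of $\x$.

\subsection{The bimodule}

Let $\HH$ be provincially admissible, and let $X(\HH)$ be spanned by its generators. The left idempotent $I_L(\x)$ records the unoccupied arcs at $\Z_L$, and the right idempotent $I_R(\x)$ the occupied arcs at $\Z_R$.

Put $\DD=[0,1]\times\RR$ and fix a generic admissible almost complex structure $J$. A \emph{curve} from $\x$ to $\y$ is a $J$--holomorphic map $S\to\Int(\Sigma)\times\DD$ as in \cite[Section 5]{Zar1}. It is a $g$--fold branched cover of $\DD$ and avoids the boundary regions. At each height in $\RR$ its boundary lies on distinct $\alpha$ curves and distinct $\beta$ curves. It may have boundary punctures asymptotic to chords. We require those at $\Z_L$ to have distinct heights, giving a sequence $\rho_1,\dots,\rho_l$. Those at $\Z_R$ are grouped by height into sets $\brho_1,\dots,\brho_n$. If the domain is $B$, the expected dimension is
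\begin{equation}\label{eq:index}
\ind=\bigl(g-\chi(S)\bigr)+2e(B)+l+n.
\end{equation}

Each embedded curve of index one, up to translation, contributes
\[
I_L(\x)\,a(-\rho_1)\cdots a(-\rho_l)\otimes\y
\quad\text{to}\quad
m_{n+1}\bigl(\x,a(\brho_1),\dots,a(\brho_n)\bigr).
\]
In addition, $m_2(\x,1)=1\otimes\x$. These operations define the type $\mathit{DA}$ structure $\BSDA(\HH)$, and make $\BSDAM(\HH)=\A(\Z_L)\otimes X(\HH)$ an $\Ainf$--bimodule. If $\Z_L$, $\Z_R$, or both are empty, this is the definition of $\BSA$, $\BSDM$, or $\SFC$, respectively.

\subsection{Gradings}

The group $\Gr(\Z)$ is $\frac12\ZZ\times H_1(\Zmid,\amid)$, with product twisted by a skew form. The elements $\lambda^t=(t,0)$ are central, and $(0,c)^{-1}=(0,-c)$. The algebra is graded by the subgroup $\Grdn(\Z)$ of those $(t,c)$ for which $\del c$ sums to zero on each matched pair. This grading depends on a \emph{reduction}, which assigns an element $r(I)\in\Gr(\Z)$ to each $I=I(s)$. We fix one for each arc diagram.

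For $B\in\pi_2(\x,\y)$ let $\del_LB$ and $\del_RB$ be the parts of $\del B$ in $\Zmid_L$ and $\Zmid_R$, and set
\begin{align*}
\gr_L(B)&=r(I_L(\y))\,(0,\del_LB)\,r(I_L(\x))^{-1}\in\Grdn(\Z_L),\\
\gr_R(B)&=r(I_R(\x))\,(0,\del_RB)\,r(I_R(\y))^{-1}\in\Grdn(\Z_R).
\end{align*}
The grading set $\Grdn(\HH)$ consists of symbols $f\cdot\x\cdot h$, with $f\in\Grdn(\Z_L)$ and $h\in\Grdn(\Z_R)$. Powers of $\lambda$ may be moved across $\x$, and each $B\in\pi_2(\x,\y)$ imposes the relation
\begin{equation}\label{eq:relation}
f\cdot\y\cdot h=f\lambda^{-\mu(B)}\gr_L(B)\cdot\x\cdot\gr_R(B)h.
\end{equation}
The degree of $\x$ is $1\cdot\x\cdot1$.

The grading of domains is multiplicative under concatenation, so two equal symbols are always related by a single domain. Two generators are joined by a domain exactly when they have the same $\spinc$--structure. Thus the orbits of $\Grdn(\HH)$ are the coset spaces $\Grdn(\HH,\s)$ of \cite[Section 6.2]{Zar1}, written with a left and a right action.

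\subsection{Standard facts}\label{sec:quoted}

A \emph{polygon} is an orientation preserving immersion into $\Sigma$ of a disc with convex corners, avoiding the boundary regions, and taken up to reparametrization. We allow three kinds. The sides of a \emph{bigon} lie on $\balpha,\bbeta$, those of a \emph{rectangle} on $\balpha,\bbeta,\balpha,\bbeta$, and those of a \emph{half-rectangle} on $\balpha,\bbeta,\balpha,\Zmid$. With the boundary orientation, each $\beta$ side runs from a \emph{terminal} corner to an \emph{initial} corner. A family of polygons \emph{goes from $\x$ to $\y$} if its initial corners are distinct points of $\x$, and replacing them by the terminal corners gives $\y$.

Besides \eqref{eq:index}, we use three analytic facts.
\begin{enumerate}
\item[(F1)] On each component of a curve, the projection to $\Sigma$ has complex linear differential, and is constant or topologically a branched cover. Compactify a nonconstant component to $\overline S$, adding a corner at each point of $\x$ or $\y$ and a side for each chord. By the Riemann--Hurwitz formula its domain has Euler measure at least $e(\overline S)$, with equality exactly for an immersion with convex corners.
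\item[(F2)] A curve with $l+n\le1$ and set of chords $\brho$, possibly empty, is embedded if and only if $g-\chi(S)+2e(B)=\mu(B)+\iota(\brho)$. This is the embedded index formula of \cite[Chapter 5]{LOT1}.
\item[(F3)] Let $Q$ be the source of a polygon, with a regular admissible almost complex structure on $Q\times\DD$. Up to translation, an odd number of holomorphic discs project homeomorphically to $Q$. For a split structure this follows from the Riemann mapping theorem; see \cite[Theorem 3.4]{SW} and \cite[Chapter 8]{LOT1}. The parity is independent of the structure, since the single region $Q$ cannot break.
\end{enumerate}
From algebra we use that quasi-isomorphisms of $\Ainf$--bimodules over our algebras are homotopy equivalences, and that $\dtens$ is associative, unital and invariant up to homotopy equivalence \cite[Section 2]{LOT2}.

\section{Nice diagrams}\label{sec:nice}

\subsection{Exposed curves and tubes}

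\begin{defn}
A side of an $\alpha$ or $\beta$ curve is \emph{exposed} if it borders a boundary region somewhere. A diagram is \emph{exposed} if both sides of all its curves are.
\end{defn}

\begin{prop}\label{prop:admissible}
An exposed diagram is admissible.
\end{prop}

\begin{proof}
The multiplicity of a periodic domain jumps by a constant $d$ across each curve. Crossing the curve from a boundary region, first on one side and then on the other, we find the multiplicities $d$ and $-d$. If all the jumps vanish, so does the domain.
\end{proof}

Let $\gamma\subset\Int(\Sigma)\setminus\bbeta$ be an embedded arc from $p$ to $q$, with $p,q\notin\balpha$. To \emph{tube along $\gamma$}, attach a tube to $\Sigma$ with feet at $p$ and $q$, and add two circles. The new $\alpha$ circle, the \emph{meridian}, is a small circle around the foot at $p$. The new $\beta$ circle is $\gamma$, closed up over the tube. We also use this operation with $\alpha$ and $\beta$ exchanged.

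\begin{prop}\label{prop:tube}
Tubing does not change the bordered sutured manifold.
\end{prop}

\begin{proof}
Slide the $\alpha$ strands that cross $\gamma$ along it and over the meridian, starting with the one nearest to $p$. The two new circles now meet each other once and meet nothing else. Destabilizing gives the old diagram, up to isotopy.
\end{proof}

The arc over the tube does not separate the tube. So if $q$ lies in a boundary region, the region around the foot at $p$ becomes part of it.

\subsection{The construction}

\begin{thm}\label{thm:nice}
Every bordered sutured manifold has a nice exposed diagram.
\end{thm}

\begin{proof}
Start with any diagram. Each path that we send to a boundary region will stop just after it first enters one. Thus no boundary region is cut apart, except for losing small bigons or a collar of $\Zmid$, and exposed sides stay exposed.

\smallskip
\emph{Step 1: finger moves.}
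Suppose a side of an $\alpha$ circle is not exposed. By \eqref{eq:hli} a path in the complement of $\balpha$ joins it to a boundary region. A finger move along this path exposes it. Do this for all sides of $\alpha$ circles, and likewise for $\beta$ circles.

An inner region that is not a disc contains a nonseparating arc from a $\beta$ edge to an $\alpha$ edge. Indeed, if it has several boundary components, we can choose these edges on different ones, and otherwise it has positive genus. Push the $\beta$ edge along the arc and just across the $\alpha$ edge. This lowers the first Betti number of the region, creates a bigon, and changes the topology of no other region. So we may assume that all inner regions are discs.

\smallskip
\emph{Step 2: a collar of $\Zmid$.}
Choose a collar $\Zmid\times[0,1]$ of $\Zmid=\Zmid\times\{0\}$, with $\del\Zmid\times[0,1]\subset\del\Sigma$, which meets the curves only in $\amid\times[0,1]$. These segments divide it into \emph{rows}. The first and last rows over each component of $\Zmid$ lie in boundary regions. Number the other rows $1,\dots,m$, and choose $0<t_1<\dots<t_m<1$.

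Let $p_j$ be a point at depth $t_j$ in the middle of row $j$. Draw an arc $\gamma_j$ from $p_j$ straight out to depth $1$, and then on to a boundary region, avoiding $\balpha$ and the collar. This is possible by \eqref{eq:hli}. The arcs can be chosen disjoint, since an arc with a free end does not separate. Tube along each $\gamma_j$, with a $\beta$ circle as meridian. Stretch this meridian into a thin oval at depth $t_j$, parallel to the component of $\Zmid$ and reaching into its first and last rows.

The ovals and $\gamma_j$ cut row $j$ into rectangles, with one exception. The piece inside the $j$--th oval contains the foot $p_j$, so it belongs to a boundary region, and it touches both sides of the row. The ends of the ovals are bigons. Outside the collar, inner regions are cut along proper arcs, and so remain discs.

The new circles are exposed: the outside of an oval at its ends, and the other three sides through the tube. Walking along a side of an $\alpha$ arc from either end, we pass only rectangles before we reach a boundary region.

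So the diagram is exposed, its inner regions are discs, and those that meet $\Zmid$ are rectangles. Call an inner region \emph{bad} if it has more than four corners. We have also arranged the following.
\begin{itemize}
\item[$(*)$] If we start at an edge of a bad region and follow that side of the curve in either direction, we reach a boundary region, and do so before reaching $\Zmid$.
\end{itemize}

\begin{figure}
\begin{tikzpicture}[scale=1,line join=round]
\foreach \t in {0,120,240}{
 \draw[rotate=\t,red,line width=7pt,rounded corners=5pt] (0,0)--(.75,1.35)--(2,1.35);}
\fill[red] (0,0) circle (.42);
\foreach \t in {0,120,240}{
 \draw[rotate=\t,white,line width=5.4pt,rounded corners=5pt] (0,0)--(.75,1.35)--(2.02,1.35);}
\fill[white] (0,0) circle (.39);
\foreach \t in {0,120,240}{\draw[rotate=\t,red,thick] (-2,1.732)--(2,1.732);}
\foreach \t in {60,180,300}{\draw[rotate=\t,blue,thick] (-2,1.732)--(2,1.732);}
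\draw[rotate=60,blue,thick,dashed,rounded corners=5pt] (0,0)--(.75,1.35)--(2,1.35);
\filldraw[fill=gray!40] (0,0) circle (.15);
\node[red] at (-2.25,1.732) {$\alpha$};
\node[blue] at (2.25,-1.732) {$\beta$};
\node[blue] at (-.28,1.05) {$\gamma_R$};
\node[red] at (.8,0) {$\alpha_R$};
\end{tikzpicture}
\caption{The star in a hexagon $R$. The gray disc is the foot of the tube. The three legs and the dashed arc $\gamma_R$ continue alongside the old curves until they enter boundary regions.}
\label{fig:star}
\end{figure}

\smallskip
\emph{Step 3: stars.}
A bad region $R$ has $2n$ edges, alternately on $\balpha$ and $\bbeta$. Picture it as a regular polygon with center $p_R$, as in Fig.~\ref{fig:star}. For each $\beta$ edge draw a \emph{leg} as follows. Go straight from $p_R$ and cross the edge near its left end. Then follow the $\alpha$ curve through that end, keeping it on the left, until you enter a boundary region. This happens by $(*)$. For one $\alpha$ edge of $R$, draw an arc $\gamma_R$ by the same rule with $\alpha$ and $\beta$ exchanged.

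Do this for all bad regions at once. The boundary regions cut each side of an $\alpha$ curve into intervals. The legs that follow a given interval join it at different points, and all run to the same end. Let those that join earlier run closer to the curve. Then the legs are embedded, and disjoint except at the centers. Arrange the arcs $\gamma_R$ in the same way.

Now tube along each $\gamma_R$, with an $\alpha$ circle around $p_R$ as meridian. Isotope this meridian to the boundary $\alpha_R$ of a thin neighborhood of the legs of $R$. The isotopy avoids all other $\alpha$ curves. By proposition~\ref{prop:tube} we still have a diagram of the same manifold.

We check niceness inside each old region. First draw only the initial parts of $\alpha_R$ and $\gamma_R$, up to where they leave $R$. The arcs of $\alpha_R$ cut $R$ into a central piece and $n$ rectangles, one along each $\alpha$ edge. The arc $\gamma_R$ starts at the foot, so it does not separate the central piece, and it cuts one of the rectangles into two rectangles. The tube joins the central piece to a boundary region.

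Every remaining segment of a new curve in an old inner region runs parallel to an edge of that region. Add these segments one at a time, those farthest from the edge first. Each cuts a rectangle off every piece it crosses, and leaves the rest of that piece with the same topology and the same number of corners. So no bad region is created.

Finally, the old boundary regions lose only the bigons at the tips of the legs. Hence the diagram is nice. The outside of $\alpha_R$ is exposed at these tips, and the other three new sides are exposed through the tube.
\end{proof}

\section{Holomorphic curves in nice diagrams}\label{sec:curves}

\begin{prop}\label{prop:curves}
Let $\HH$ be nice and admissible. Apart from the unit, the operations of $\BSDA(\HH)$ count the following configurations from $\x$ to $\y$, where $B$ is the total domain.
\begin{enumerate}
\item A bigon or rectangle with $\mu(B)=1$ contributes $1\otimes\y$ to $m_1(\x)$.
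\item A half-rectangle with chord $\rho$ at $\Z_L$ and $\mu(B)=1/2$ contributes $I_L(\x)a(-\rho)\otimes\y$ to $m_1(\x)$.
\item A nonempty family of half-rectangles with chords $\brho$ at $\Z_R$ and $\mu(B)=-\iota(\brho)$ contributes $1\otimes\y$ to $m_2(\x,a(\brho))$.
\end{enumerate}
In particular, $\BSDAM(\HH)$ is an ordinary differential bimodule.
\end{prop}

\begin{proof}
Consider a curve of index one. The term $g-\chi(S)$ in \eqref{eq:index} counts the branch points of $S\to\DD$. The term $2e(B)$ is a nonnegative integer, because $\HH$ is nice. So exactly one of the four terms is $1$, and the others are $0$.

If $2e(B)=1$, then $S$ consists of strips with no chords. By (F1) each nonconstant strip has Euler measure at least $1/2$. So there is just one, and it projects to a bigon.

Otherwise $e(B)=0$, and strips with no chords are constant. If $g-\chi(S)=1$, the only other component is a disc covering $\DD$ twice. It is nonconstant, as it has two distinct points of $\x$ as corners, and by (F1) it projects to a rectangle. If $l+n=1$, all components are strips and all chords have the same height. A strip then carries at most one chord, and by (F1) a strip with a chord projects to a half-rectangle.

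Conversely, take a configuration of one of these shapes. Pull $J$ back to each polygon and apply (F3). Translate the discs so that their chords have the same height, and add constant strips at the other points of $\x$. Since $\x$ and $\y$ are generators, the boundary lies on distinct curves at each height. So the configuration is the projection of an odd number of index one curves, up to translation. By (F2) these are embedded exactly when $\mu(B)$ has the stated value.
\end{proof}

\section{Pairing theorem}\label{sec:pairing}

By theorem~\ref{thm:nice}, choose nice exposed diagrams $\HH_1$ and $\HH_2$ for $Y_1$ and $Y_2$. Glue them along $\Zmid_2$ to get $\HH$. The half-handles at $\Z_2$ join into 2--handles, so $\HH$ presents $Y_1\cup Y_2$. It inherits \eqref{eq:hli}, and it is exposed.

An inner region of $\HH_i$ that meets $\Zmid_2$ has a $\beta$ edge, so it is a rectangle with just one edge on $\Zmid_2$. Two such regions glue to a rectangle, so $\HH$ is nice. By proposition~\ref{prop:admissible}, all three diagrams are admissible.

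\subsection{Gluing polygons}

The generators of $\HH$ are the unions $\x_1\cup\x_2$ with $I_R(\x_1)=I_L(\x_2)$. Therefore
\begin{equation}\label{eq:iso}
\begin{split}
\BSDAM(\HH_1)\otimes_{\A(\Z_2)}\BSDAM(\HH_2)
&=\A(\Z_1)\otimes X(\HH_1)\otimes X(\HH_2)\\
&=\BSDAM(\HH)
\end{split}
\end{equation}
as left modules, ignoring differentials.

\begin{prop}\label{prop:iso}
The identification \eqref{eq:iso} is an isomorphism of differential bimodules.
\end{prop}

\begin{proof}
Cut a polygon of $\HH$ along the preimage of $\Zmid_2$, which consists of disjoint arcs ending on $\alpha$ sides. Each piece maps to one of the surfaces $\Sigma_i$, and we claim that it has a $\beta$ side. If not, its multiplicity would be constant on each component of $\Sigma_i\setminus\balpha$, and hence zero by \eqref{eq:hli}.

It follows that bigons and half-rectangles do not meet $\Zmid_2$. A rectangle that meets $\Zmid_2$ splits into two half-rectangles, one in each $\HH_i$, along a single chord $\rho$ of $\Z_2$.

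Now apply proposition~\ref{prop:curves}. A configuration that misses $\Zmid_2$ has the same $\mu$ and the same chords in $\HH$ as in the diagram $\HH_i$ containing it. So the right actions of $\A(\Z_3)$ agree. The differential of $\x_1\otimes\x_2$ in the tensor product is
\[
m_1(\x_1)\otimes\x_2+\sum_{a\otimes\y_2\text{ in }m_1(\x_2)}m_2(\x_1,a)\otimes\y_2 .
\]
The polygons missing $\Zmid_2$ account for the first term, and for the terms in which $a$ is an idempotent.

In each remaining term, $a$ has a single moving strand $\rho$. These terms count pairs of half-rectangles along $\rho$, from $\x_i$ to $\y_i$, with $I_R(\y_1)=I_L(\y_2)$ and with domains satisfying $\mu(B_1)=\mu(B_2)=1/2$. Any half-rectangle has $\mu\ge1/2$, because $e=0$ and its two corners on $\bbeta$ contribute at least $1/4$ each. Since
\[
\mu(B_1+B_2)=\mu(B_1)+\mu(B_2),
\]
these pairs are exactly the rectangles of $\HH$ that meet $\Zmid_2$ and have $\mu=1$.
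\end{proof}

\begin{rmk}
In the language of type $\mathit{DA}$ structures, the same computation says $\BSDA(\HH_1)\boxtimes\BSDA(\HH_2)\cong\BSDA(\HH)$.
\end{rmk}

\subsection{Gluing gradings}

The tensor product is graded by the quotient of $\Grdn(\HH_1)\times\Grdn(\HH_2)$ in which elements of $\Grdn(\Z_2)$ may be moved between the factors.

\begin{prop}\label{prop:grading}
The rule $f\cdot(\x_1\cup\x_2)\cdot h\mapsto(f\cdot\x_1,\ \x_2\cdot h)$ defines an equivariant injection
\[
\Grdn(\HH)\to\Grdn(\HH_1)\times_{\Grdn(\Z_2)}\Grdn(\HH_2).
\]
\end{prop}

\begin{proof}
Let $\x=\x_1\cup\x_2$ and $\y=\y_1\cup\y_2$. A domain $B\in\pi_2(\x,\y)$ is the same as a pair $B_i\in\pi_2(\x_i,\y_i)$ with $\del_RB_1+\del_LB_2=0$. For such a pair $\gr_R(B_1)\gr_L(B_2)=1$, since the idempotents at $\Z_2$ agree. As $\mu$ is additive, the relations \eqref{eq:relation} for $B_1$ and $B_2$ combine to give the one for $B$. So the map is well defined, and it is clearly equivariant.

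Suppose $f'\cdot\y\cdot h'$ and $f\cdot\x\cdot h$ have the same image. Then for some $\kappa\in\Grdn(\Z_2)$,
\[
f'\cdot\y_1=f\cdot\x_1\cdot\kappa,\qquad \y_2\cdot h'=\kappa^{-1}\cdot\x_2\cdot h .
\]
These equalities come from domains $B_1$ and $B_2$, with $\gr_R(B_1)=\kappa$ and $\gr_L(B_2)=\kappa^{-1}$ up to powers of $\lambda$. The homological component of $\gr_R(B_1)\gr_L(B_2)$ is $\del_RB_1+\del_LB_2$, which therefore vanishes. So $B=B_1+B_2$ is a domain of $\HH$.

Write $\gr_R(B_1)=\lambda^t\kappa$, so that $\gr_L(B_2)=\lambda^{-t}\kappa^{-1}$. The two equalities read
\[
f=f'\lambda^{t-\mu(B_1)}\gr_L(B),\qquad h=\lambda^{-t-\mu(B_2)}\gr_R(B)h'.
\]
Relation \eqref{eq:relation} for $B$ now gives $f'\cdot\y\cdot h'=f\cdot\x\cdot h$.
\end{proof}

\subsection{The derived tensor product}

\begin{proof}[Proof of theorem~\ref{thm:pairing}]
Write $N_i=\BSDAM(\HH_i)$ and $A=\A(\Z_2)$. We can order the generators of $\HH_2$ so that $m_1(\x)$ involves only generators preceding $\x$. Indeed, the domains along a cycle would add up to a nonzero, nonnegative periodic domain, contrary to admissibility.

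So the left differential module $N_2$ has a finite filtration with quotients of the form $A\cdot I(s)$. For these quotients the derived and ordinary tensor products are quasi-isomorphic. By the five lemma, the natural bimodule map
\[
N_1\dtens_AN_2\to N_1\otimes_AN_2
\]
is a quasi-isomorphism. It preserves degrees, so it is a graded homotopy equivalence.

By proposition~\ref{prop:iso} its target is $\BSDAM(\HH)$. By proposition~\ref{prop:grading} the sets $\Grdn(\HH,\s)$ are identified with distinct orbits of the product grading set, compatibly with the degrees of generators. Finally, the vector field that defines $\s(\x_1\cup\x_2)$ restricts on $Y_i$ to one that defines $\s(\x_i)$. So the summand indexed by $(\s_1,\s_2)$ corresponds to the sum over all $\s$ with $\s|_{Y_i}=\s_i$.
\end{proof}

\section{Bimodule of the identity}\label{sec:identity}

Fix an arc diagram $\Z$, and write $A=\A(\Z)$.

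\subsection{Projective modules}

The following diagram is the Auroux--Zarev diagram \cite{Aur,Zar2}, with some $\beta$ arcs closed up and the rest erased. We include the computation for completeness.

\begin{prop}\label{prop:projective}
For each set $s$ of matched pairs there is a cobordism $Y_s$ from $\varnothing$ to $\Z$ with $\BSA(Y_s)\simeq I(s)A$.
\end{prop}

\begin{proof}
Identify each segment of $\Zmid$ with $[0,1]$, and take a triangle $\{(a,u):0\le a\le u\le1\}$ for each. Identify the segment with the left side $a=0$, and orient the triangle so that this is the boundary orientation.

For each matched pair $\{a,a'\}$, glue short intervals of the diagonals around $(a,a)$ and $(a',a')$, compatibly with orientations. The horizontal lines through these two points join to form an $\alpha$ arc. If the pair is in $s$, the vertical lines through them form an arc crossing it, which we close up to a $\beta$ circle over a band attached to the top sides.

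The boundary regions are those running along a diagonal or a top side. The diagram satisfies \eqref{eq:hli}, and both sides of each curve are exposed at its diagonal point. The inner regions are rectangular cells of the grid. So the diagram is nice, and its polygons are Euclidean rectangles in the triangles.

Read an intersection point $(a,u)$ with $a<u$ as a strand from $a$ to $u$, and a diagonal point as a horizontal strand summed over its two positions. This identifies the generators with the basis of $I(s)A$.

A rectangle $[a,b]\times[u,v]$ replaces $(a,v),(b,u)$ by $(a,u),(b,v)$, so it resolves a crossing. If it contains $d$ other points of the generator, then $\mu=1+2d$, and the number of crossings drops by $1+2d$. Hence $m_1$ is the differential of $A$.

A family of half-rectangles $[0,a_i]\times[u_i,v_i]$ replaces each $(a_i,u_i)$ by $(a_i,v_i)$. This is concatenation with $\brho=\{[u_i,v_i]\}$. Include the stationary points in the list, with $u_i=v_i$, which changes neither $\mu$ nor the expression \eqref{eq:iota}. In $\mu(B)+\iota(\brho)$ the terms involving a single index cancel. Consider two indices on the same segment with $a_i<a_j$, and let $\epsilon\in\{0,1\}$ be the number of crossings between their chords. They contribute $\nu_j(u_i)+\nu_j(v_i)$ to $\mu$, and $\epsilon-\nu_j(u_i)-\nu_i(u_j)$ to $\iota$. The sum is
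\[
\epsilon+\tfrac12\bigl(\sgn(u_i-u_j)-\sgn(v_i-v_j)\bigr).
\]
This is $2$ if $u_i>u_j$ and $v_i<v_j$, and $0$ otherwise. So the family is counted exactly when no two strands cross twice, and $m_2$ is the product of $A$.
\end{proof}

\subsection{The identity cobordism}

\begin{proof}[Proof of theorem~\ref{thm:identity}]
The standard diagram for the identity is $\Zmid\times[0,1]$, with a tube joining $(a,1/2)$ to $(a',1/2)$ for each matched pair. One $\alpha$ arc from the left and one from the right run over the tube, and its waist is a $\beta$ circle meeting each of them once. There is one generator for each $I(s)$, having $I(s)$ as both of its idempotents.

The inner regions are octagons, one for each interval between consecutive points of $\amid$. Each meets both copies of $\Zmid$ in that interval. So a domain with $\del_RB=0$ is zero. Hence the diagram is provincially admissible, and $m_1=0$.

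The structure equations now say that the formula
\[
m_{n+1}(\x,a_1,\dots,a_n)=\phi_n(a_1,\dots,a_n)\otimes\y,
\]
with $\x$ and $\y$ determined by the idempotents, defines an $\Ainf$--endomorphism $\phi$ of $A$. The invariant is $A_\phi$, that is, $A$ with its right action pulled back by $\phi$.

Each octagon has $e=-1$, and has $n_{\x}=1/2$ for every generator $\x$. So all domains have $\mu(B)=0$. They also have $\del_LB=-\del_RB$, and hence $\gr_L(B)\gr_R(B)=1$. Thus $f\cdot\x\cdot h\mapsto fh$ is a well-defined map from the grading set to $\Grdn(\Z)$. It is a bijection on each orbit, because the homological component of any element of $\Grdn(\Z)$ is $\del_R$ of a periodic domain. So $A_\phi$ is graded in the same way as $A$, and $\phi$ is a graded morphism.

Gluing the identity cobordism to $Y_s$ gives $Y_s$ again. By theorem~\ref{thm:pairing} and proposition~\ref{prop:projective},
\[
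I(s)A\simeq I(s)A\dtens_AA_\phi\simeq I(s)A_\phi
\]
as right modules. Suppose $\phi_*[a]=0$ in $H_*(A)$. Then $[a]$ acts as zero on the homology of the last module, hence on that of the first. So $[I(s)a]=0$ for all $s$, and $[a]=0$. Since $H_*(A)$ is finite dimensional, $\phi$ is a quasi-isomorphism.

The components of $\phi$ then give a graded quasi-isomorphism of bimodules $A\to{}_\phi A_\phi$, where both actions on the target are pulled back. Thus ${}_\phi A\dtens A_\phi\simeq{}_\phi A_\phi\simeq A$. Theorem~\ref{thm:pairing} also gives $A_\phi\dtens A_\phi\simeq A_\phi$. Combining these graded equivalences,
\[
A_\phi\simeq{}_\phi A\dtens A_\phi\dtens A_\phi\simeq{}_\phi A\dtens A_\phi\simeq A.\qedhere
\]
\end{proof}

\end{document}
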